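\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Admissible initial data for superlinear gradient terms]{The admissible initial data for parabolic equations with superlinear singular gradient terms}
\author{Claude}
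\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of Cauchy--Dirichlet problems modelled on
\[
u_t-\Delta_pu=g(u)|\nabla u|^q+h(u)f,\qquad u(0)=\mu,
\]
where $\mu$ is a measure, $q<p$ is superlinear, $g(s)$ behaves like $s^{-\theta}$ at infinity, and $g,h$ may blow up at zero at any rate. Under a Morrey condition on $f$, a global solution exists as soon as $\mu$ is dominated, on small sets, by a small multiple of an explicit Bessel capacity. For $p>\frac{2N}{N+1}$, domination by a larger multiple of the same capacity is necessary in the interior of the domain. For $p<\frac{2N}{N+1}$ this converse can fail. The coefficients are only measurable. The results extend the existence theorems of Magliocca and Oliva, which concern data in Lebesgue spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which initial data are compatible with a superlinear gradient source. The model is
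\begin{equation}\label{model}
\begin{cases}
u_t-\Delta_pu=g(u)|\nabla u|^q+h(u)f(t,x),\quad u\ge0&\text{in }Q_T=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=\mu&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is open and bounded, $N\ge2$, $p>1$, $q<p$, and the data are nonnegative. The functions $g,h$ may be singular at zero, and are bounded at infinity by multiples of $s^{-\theta}$ and $s^{-\gamma}$, with $0\le\theta<1$ and $\gamma\ge0$. Scaling singles out the exponents
\begin{equation}\label{exponents}
\kappa=q-p+1-\theta,\qquad \sigma=\frac{N\kappa}{p-q},\qquad b=p-2+\frac{p\sigma}N=\frac{2q-p(1+\theta)}{p-q}.
\end{equation}
At height $k$, diffusion and source balance on the length $k^{-\sigma/N}$ and the time $k^{-b}$.

For $p=2$ and $g=h=1$, \eqref{model} is the viscous Hamilton--Jacobi equation. The role of $L^\sigma$ was found in this case by Ben-Artzi, Souplet and Weissler \cite{BSW}, and Magliocca \cite{M} treated Leray--Lions operators. Our starting point is the work of Magliocca and Oliva \cite{MO}. They allow power singularities of $g,h$ at zero, and solve \eqref{model} for $\mu\in L^\sigma$ if $\sigma>1$, and for $\mu\in L^s$, $s>1$, if $\sigma\le1$. For $p>2$ and $2\le s<\sigma$, they also find a datum in $L^s$ with no solution in the corresponding energy class. For the related equation $u_t-\Delta u=|u||\nabla u|^q+f$, small data in a Zygmund class are admitted at the borderline exponent in \cite{DMS}.

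Lebesgue spaces give only a rough description of the admissible data. Measures as initial data for degenerate equations with gradient sources were studied by Andreucci \cite{An}. Conditions of Morrey type, with logarithmic corrections in the critical case, are given in \cite{IKO} for the viscous Hamilton--Jacobi equation, and in \cite{IMS} for the porous medium equation with a power source. Exact descriptions involve capacities. They are due to Baras and Pierre \cite{BP} for the heat equation with a power source (see \cite{DP} for distributional data), and to Hansson, Maz'ya and Verbitsky \cite{HMV} for $-\Delta u=|\nabla u|^q+\mu$. The closest result to ours is that of Nguyen \cite{Ng}. He obtains capacitary sufficient conditions when $p=2$ and $g=h=1$, by means of weighted gradient estimates which require small BMO coefficients and a Reifenberg flat domain. We know of no capacitary criterion for \eqref{model} when $p\ne2$ or $\theta>0$.

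We show that, for $\sigma\ge1$, problem \eqref{model} is governed by the Bessel capacity
\[
\Capa=\Capa_{\frac{p-q}{1+\kappa},\,\frac{1+\kappa}{\kappa}}
\]
through the quantity
\[
[\mu]=\lim_{r\to0}\ \sup\Big\{\frac{\mu(K)}{\Capa(K)}:\ K\text{ compact},\ \diam K\le r\Big\}\qquad(0/0=0).
\]
A solution exists if $[\mu]$ is small. If $p>\frac{2N}{N+1}$ and $g(s)\ge c(1+s)^{-\theta}$, none exists when $\mu$ has compact support and $[\mu]$ is large. For $\sigma<1$ every finite measure is admissible.

The existence proof uses neither a comparison principle nor gradient regularity. We attach a truncation level to each point and each radius, and estimate the solution above all these levels at once. Levels which grow as the radius decreases, while the superlevel sets keep small density, come from Kilpel\"ainen and Mal\'y \cite{KM}. The passage between capacities and Carleson sums is inspired by the dyadic models of Phuc and Verbitsky \cite{PV}. The set where $u$ vanishes is treated as in \cite{MO}.

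Section \ref{sec:ass} contains the assumptions and the statements. Existence is proved in Section \ref{sec:ex}, and the necessary condition in Section \ref{sec:non}. Section \ref{sec:com} discusses concrete data and gives the counterexample for small $p$.

\subsection{Notation and preliminaries}

For $s\ge0$ we write $T_k(s)=\min(s,k)$ and $G_k(s)=(s-k)^+$. If $B$ is a ball, a cube or an interval, $jB$ is its concentric dilate. Data and solutions are extended by zero outside their domains. The symbol $\#$ denotes the Schwarz rearrangement in $x$. Constants $c,C$ are \emph{structural}: they depend only on $N,p,q,\theta,\gamma$ and on the parameters $m,\alpha,\beta,\overline c,\underline c$ introduced below. Constants $M$ may also depend on the data, but not on the approximation index.

For a finite measure $\omega\ge0$ on $\R^N$ we set
\[
\cE_r(\omega)=\int_0^r\!\!\int_{\R^N}\rho^{p-q}\Big(\frac{\omega(B_\rho(x))}{\rho^N}\Big)^{1+\kappa}dx\,\frac{d\rho}\rho .
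\]
The next statement combines Wolff's inequality with the dual definition of capacity and the Maz'ya--Adams--Dahlberg trace theorem \cite[Sections 2.5, 4.5 and 7.2]{AH}.

\begin{theoA}
Let $\sigma\ge1$.
\begin{enumerate}[(i)]
\item For every compact set $K$ one has $\omega(K)^{1+\kappa}\le C\Capa(K)^\kappa\,\cE_1(\omega)$.
\item If $\omega(K)\le\eps\Capa(K)$ for all compact sets $K$, then $\cE_1(\omega)\le C\eps^\kappa\omega(\R^N)$.
\end{enumerate}
\end{theoA}

\section{Assumptions and main results}\label{sec:ass}

Let $\mu\ge0$ be a finite measure on $\Omega$ and let $0\le f\in L^1(Q_T)$. We consider
\begin{equation}\label{P}\tag{P}
\begin{cases}
u_t-\dive a(t,x,u,\nabla u)=H(t,x,u,\nabla u),\quad u\ge0&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=\mu&\text{in }\Omega.
\end{cases}
\end{equation}
The Carath\'eodory field $a$ satisfies, with $\alpha,\beta>0$ and $a_0\in L^{p'}(Q_T)$,
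\begin{align}
&a(t,x,s,\xi)\cdot\xi\ge\alpha|\xi|^p,\tag{A1}\label{A1}\\
&|a(t,x,s,\xi)|\le\beta\big(|s|^{p-1}+|\xi|^{p-1}+a_0(t,x)\big),\tag{A2}\label{A2}\\
&\big(a(t,x,s,\xi)-a(t,x,s,\xi')\big)\cdot(\xi-\xi')>0\quad\text{for }\xi\ne\xi'.\tag{A3}\label{A3}
\end{align}
Some statements require the homogeneous form of \eqref{A2},
\begin{equation}\tag{A2$'$}\label{A2h}
|a(t,x,s,\xi)|\le\beta|\xi|^{p-1}.
\end{equation}
The Borel function $H:Q_T\times[0,\infty)\times\R^N\to[0,\infty]$ is lower semicontinuous in $(s,\xi)$, and continuous in $(s,\xi)$ where $s>0$. For $s>0$ we assume
\begin{equation}\tag{H}\label{H}
H(t,x,s,\xi)\le g(s)(1+|\xi|^q)+h(s)f(t,x),
\end{equation}
where $g,h:(0,\infty)\to[0,\infty)$ are continuous, and $g(s)\le\overline cs^{-\theta}$, $h(s)\le\overline cs^{-\gamma}$ for $s$ larger than some $s_2>0$. Nothing is assumed on $g,h$ as $s\to0$. The range of $q$ is given by $\kappa>0$ and $b>0$, that is,
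\begin{equation}\tag{Q}\label{Q}
\max\Big\{p-1+\theta,\ \frac{p(1+\theta)}2\Big\}<q<p .
\end{equation}
To measure the forcing term, fix $1\le m<\infty$ and put
\begin{gather*}
I_l(t)=(t-l^{-b},t+l^{-b}),\qquad f_r(s,x)=\Big(\fint_{B_r(x)}f(s,y)^m\,dy\Big)^{1/m},\\
[f]_m=\limsup_{l\to\infty}\ l^{-1-\gamma}\sup_{t,x}\int_{I_l(t)}f_{l^{-\sigma/N}}(s,x)\,ds .
\end{gather*}

\begin{defin}\label{def}
A function $0\le u\in L^1(Q_T)$ is a solution of \eqref{P} if
\[
T_k(u)\in L^p(0,T;W^{1,p}_{\rm loc}(\Omega)),\qquad T_k(G_\delta(u))\in L^p(0,T;W^{1,p}_0(\Omega))\qquad\text{for all }k,\delta>0,
\]
if $a=a(t,x,u,\nabla u)$ and $H=H(t,x,u,\nabla u)$ belong to $L^1(0,T;L^1_{\rm loc}(\Omega))$, and if
\[
-\int_\Omega\varphi(0)\,d\mu-\iint_{Q_T}u\varphi_t+\iint_{Q_T}a\cdot\nabla\varphi=\iint_{Q_T}H\varphi\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\Omega).
\]
\end{defin}

This is the notion of \cite[Section 4]{MO}, with a measure as initial datum. Formally testing with $(k-u)^+\zeta$ gives the energy inequality
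\begin{equation}\tag{EI}\label{EI}
\alpha\iint_{Q_t}|\nabla T_k(u)|^p\zeta\le k\Big(\int_\Omega u(t)\zeta+\iint_{Q_t}|a||\nabla\zeta|\Big)
\end{equation}
for $k>0$, $0\le\zeta\in C^1_c(\Omega)$ and a.e.\ $t$.

\begin{theorem}\label{teo:ex}
Assume \eqref{A1}--\eqref{A3}, \eqref{H} and \eqref{Q}. If $\sigma\ge1$, let $m(1+\gamma)>1$. There is a structural constant $\eps_0>0$ such that \eqref{P} has a solution in each of the following cases:
\begin{enumerate}[i)]
\item $\sigma\ge1$, \eqref{A2h} holds, and $[\mu]+[f]_m\le\eps_0$;
\item $\sigma\ge1$, $\mu=u_0\in L^1(\Omega)$, and $[u_0^\#]+[f^\#]_m\le\eps_0$;
\item $\sigma<1$, with no further condition on $\mu$ and $f$.
\end{enumerate}
The solution lies in $L^\infty(0,T;L^1(\Omega))\cap L^{1+b}(Q_T)$ and satisfies \eqref{EI}. If $sg(s)$ and $sh(s)$ are bounded near zero, then $T_k(u)\in L^p(0,T;W_0^{1,p}(\Omega))$ for all $k>0$.
\end{theorem}

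The hypotheses concern small scales only. They restrict neither $T$ nor the total mass of the data. For the converse we assume
\begin{equation}\tag{H$'$}\label{Hl}
H(t,x,s,\xi)\ge\underline c\,(1+s)^{-\theta}|\xi|^q,\qquad\underline c>0 .
\end{equation}

\begin{theorem}\label{teo:nec}
Assume \eqref{A2h}, \eqref{Hl}, \eqref{Q} and $\sigma\ge1$. Let $u$ solve \eqref{P} for some $T>0$, and suppose that either
\begin{enumerate}[(a)]
\item $q>\max\big\{1,\frac{N(1+\theta)}{N+1}\big\}$, or
\item $p>\frac{2N}{N+1}$, $q\le1$, and $u$ satisfies \eqref{EI}.
\end{enumerate}
Then $[\mu|_Z]\le C$ for every compact $Z\subset\Omega$, with a structural constant $C$.
\end{theorem}

By \eqref{Q}, case (a) holds whenever $p>\frac{2N}{N+1}$ and $q>1$, hence always when $p\ge2$. Call $\mu$ \emph{admissible} if \eqref{P} has a solution satisfying \eqref{EI}. Since $[\lambda\mu]=\lambda[\mu]$, the two theorems give the following characterization.

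\begin{corollary}\label{cor}
Assume \eqref{A1}, \eqref{A2h}, \eqref{A3}, \eqref{H}, \eqref{Hl}, \eqref{Q} and $\sigma\ge1$. Let $p>\frac{2N}{N+1}$, or let (a) hold. Suppose that $[f]_m=0$ with $m(1+\gamma)>1$, and that $\mu$ has compact support in $\Omega$. Then
\begin{align*}
\lambda\mu\text{ is admissible for some }\lambda>0&\iff[\mu]<\infty,\\
\lambda\mu\text{ is admissible for every }\lambda>0&\iff[\mu]=0 .
\end{align*}
In case (a), \eqref{EI} may be dropped from the definition of admissibility.
\end{corollary}

The table compares Theorem \ref{teo:ex} with \cite{MO}. Its third column is justified in Section \ref{sec:com}.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
&Data in \cite{MO}&Data admitted under \eqref{A2}&Data admitted under \eqref{A2h}\\\hline
$\sigma>1$&$L^\sigma$&$L^{\sigma,\infty}$, at small distance from $L^\infty$&measures with $[\mu]$ small\\
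$\sigma=1$&$L^s$, $s>1$&$L(\log L)^{(N+1)/(1-\theta)}$&measures with $[\mu]$ small\\
$\sigma<1$&$L^s$, $s>1$&all finite measures&all finite measures
\end{tabular}
\end{center}

\begin{remark}\label{rem:low}
The inequality $\sigma<1$ means $q<p-\frac{N(1-\theta)}{N+1}$. If $p>\frac{2N}{N+1}$, then \eqref{Q} holds just below this threshold. Since \eqref{H} persists, up to a factor $2$, when $q$ is increased, case iii) then covers every $q\ge0$ below the threshold.
\end{remark}

\section{Proof of the existence result}\label{sec:ex}

We approximate the data by $u_{n,0}(x)=\mu(B_{1/n}(x))/|B_{1/n}|$ and
\[
H_n(t,x,s,\xi)=\min\Big\{n,\ \inf_{s'\ge0,\ \xi'}\big[H(t,x,s',\xi')+n|s-s'|+n|\xi-\xi'|\big]\Big\}.
\]
These are bounded Carath\'eodory functions, and $0\le H_n\le H$ for $s\ge0$. If $s_n\ge0$ and $(s_n,\xi_n)\to(s,\xi)$, then $\liminf H_n(t,x,s_n,\xi_n)\ge H(t,x,s,\xi)$, and there is convergence if $s>0$. By \cite{L}, problem \eqref{P} with data $H_n$ and $u_{n,0}$ has a weak solution
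\[
0\le u_n\in L^p(0,T;W^{1,p}_0(\Omega))\cap L^\infty(Q_T)\cap C([0,T];L^2(\Omega)),\qquad (u_n)_t\in L^{p'}(0,T;W^{-1,p'}(\Omega)).
\]
When $\sigma<1$ we take $m=1$. In this case $[f]_1=0$ for every $f\in L^1$.

\subsection{The truncation levels}

Set $P=1+\kappa+b$ and $\eta=(p-q)/(2P)$. Given $R>0$, let $\cR=\{2^{-j}R:j\ge0\}$. Sums over $r$ run through $\cR$. We shall attach a level $k(z)$ to each $z=(t,x,\rho)\in\R\times\R^N\times\cR$, and write
\[
I_z=I_{k(z)}(t),\qquad B_z=B_\rho(x),\qquad jD_z=jI_z\times jB_z .
\]

\begin{lemma}\label{lem:lev}
There is a structural $C_1\ge1$ with the following property. For every $\nu\in(0,1)$ there is $\eps_0>0$, depending only on $\nu$ and the structure, such that, if $\sigma<1$ or $[\mu]+[f]_m\le\eps_0$, one can find $R>0$, $k_0\ge2$ and a Borel function $k$ satisfying, for all $z=(t,x,\rho)$:
\begin{enumerate}[(k1)]
\item $k(t,x,R)=k_0$, \ $k(t,x,\rho/2)\ge2^\eta k(z)$, \ $k(z)^\kappa\rho^{p-q}\le1$, and $k^{-b}$ is $1$-Lipschitz in $t$;
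\item $C_1^{-1}k(z)\le k(s,y,r)\le C_1k(z)$ for $(s,y)\in3D_z$ and $r\in\{\rho,\rho/2\}$;
\item $\int_{4I_z}f_{4\rho}(s,x)\,ds\le\nu k(z)^{1+\gamma}$; moreover, if $0\in4I_z$, then $\mu(B_{4r}(x))\le\nu k(z)|B_{4r}|$ for all $r\in\cR$ with $r\ge\rho$;
\item $\displaystyle\sum_{r\le\rho}r^{p-q}\iint_{3D_z}k(s,y,r)^P\,dy\,ds\le\nu k(z)|B_z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $A\ge2/\nu$ with $(A/2)^b\ge4$. Let $0<\eps<1/A$, to be chosen at the end. Define $\lambda=\max\{\lambda_1,\lambda_2\}$, where
\[
\lambda_1(t,x,r)=\min\Big\{\frac{\mu(B_r(x))}{|B_r|},\ |t|^{-1/b}\Big\},\qquad
\lambda_2(t,x,r)=\sup\Big\{l>0:\int_{I_l(t)}f_r(s,x)\,ds\ge l^{1+\gamma}\Big\},
\]
and $\sup\emptyset=0$. If $l'^{-b}=l^{-b}+|t-t'|$, then $l'\le l$ and $I_l(t)\subset I_{l'}(t')$. Hence $\lambda^{-b}$ is $1$-Lipschitz in $t$, or identically infinite. Inclusion of balls gives
\begin{equation}\label{doubling}
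\lambda(t,x,r)\le4^N\lambda(t,y,4r)\qquad\text{if }|x-y|\le3r .
\end{equation}

If $\eps_0$ and then $R$ are small, every ball $B=B_r(x)$ with $r\le4R$ satisfies
\begin{equation}\label{morrey}
\cE_{4r}(\mu|_B)\le\eps^\kappa\mu(B),\qquad\lambda(t,x,r)\le\eps r^{-N/\sigma}.
\end{equation}
Indeed, $\cE_{4r}(\mu|_B)\le C\eps_0^\kappa\mu(B)$ by Theorem A if $\sigma\ge1$. If $\sigma<1$, then $\cE_{4r}(\mu|_B)\le Cr^{p-q-N\kappa}\mu(B)^{1+\kappa}$, with a positive power of $r$. The bound on $\lambda_1$ follows because $\cE_{4r}(\mu|_B)\ge cr^{p-q-N\kappa}\mu(B)^{1+\kappa}$. Finally, for $l=\eps r^{-N/\sigma}$ we have $f_r\le\eps^{-\sigma}f_{l^{-\sigma/N}}$. Thus $\int_{I_l(t)}f_r\le2\eps_0\eps^{-\sigma}l^{1+\gamma}<l^{1+\gamma}$, and $\lambda_2\le l$.

Put $k_0=A\eps R^{-N/\sigma}$, which tends to infinity as $R\to0$, and
\[
k(t,x,\rho)=\max\Big\{k_0(R/\rho)^\eta,\ A\max_{r\in\cR,\ r\ge\rho}(r/\rho)^\eta\lambda(t,x,r)\Big\}.
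\]
As $\eta\le N/\sigma$, \eqref{morrey} gives $k(z)^\kappa\rho^{p-q}\le(A\eps)^\kappa$, and (k1) follows. In fact $k^{-b}$ is $A^{-b}$-Lipschitz in $t$, and $A^{-b}\le\frac14$. Since $A\lambda(t,x,r)\le k_0$ for $R\le r\le4R$, we also have
\[
A\lambda(t,x,r)\le k(z),\qquad A(r/\rho)^\eta\lambda(t,x,r)\le4^\eta k(z)\qquad\text{for }r=\rho,2\rho,\dots,4R .
\]
These facts and \eqref{doubling} give (k2), with $C_1$ independent of $A$ and $\eps$. The level $l=2k(z)/A\le\nu k(z)$ exceeds $\lambda(t,x,4r)$ for $r\in\cR$, $r\ge\rho$, and $I_l(t)\supset4I_z$. This gives (k3).

To prove (k4), write $k=k(z)$ and $B=B_z$. For $r\le\rho$,
\[
k(s,y,r)^P\le(\rho/r)^{\eta P}k(s,y,\rho)^P+A^P\sum_{r\le r'\le\rho}(r'/r)^{\eta P}\lambda(s,y,r')^P .
\]
Since $\eta P<p-q$, the left side of (k4) is at most
\[
CA^P\big(k^{1+\kappa}\rho^{p-q}|B|+\Sigma_1+\Sigma_2\big),\qquad
\Sigma_i=\sum_{r\le\rho}r^{p-q}\iint_{3D_z\cap\{\lambda_i(\cdot,\cdot,r)>k\}}\lambda_i(s,y,r)^P .
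\]
It suffices to show $\Sigma_i\le C\eps^\kappa k|B|$ and then to choose $\eps$ with $CA^{P+\kappa}\eps^\kappa\le\nu$.

If $0\notin4I_z$, then $\Sigma_1=0$. Otherwise we use $\int_\R\lambda_1^P\,ds=C(\mu(B_r(y))/|B_r|)^{1+\kappa}$. With \eqref{morrey} and (k3), this gives
\[
\Sigma_1\le C\cE_{2\rho}(\mu|_{4B})\le C\eps^\kappa k|B| .
\]

For $\Sigma_2$, let $l=2^jk$ with $j\ge0$, and $E_{j,r}=3D_z\cap\{\lambda_2(\cdot,\cdot,r)>l\}$. On this set $\int_{I_l(s)}f_r(s',y)\,ds'\ge l^{1+\gamma}$, and $I_l(s)\subset4I_z$ for $s\in3I_z$. The inequalities of Chebyshev and Minkowski, followed by (k3), give
\[
|E_{j,r}|\le\frac{C|B|}{l^{m(1+\gamma)}}\int_{3I_z}\Big(\int_{I_l(s)}f_{4\rho}(s',x)\,ds'\Big)^mds\le C|B|\,l^{-b}\,2^{-jm(1+\gamma)} .
\]
Therefore
\[
\Sigma_2\le Ck|B|\sum_{j\ge0}2^{j(1-m(1+\gamma))}e_j,\qquad e_j=\sup\{l^\kappa r^{p-q}:E_{j,r}\ne\emptyset\}.
\]
By \eqref{morrey}, $e_j\le\eps^\kappa$, which is enough if $m(1+\gamma)>1$. If $\sigma<1$, then $E_{j,r}\neq\emptyset$ forces $l|B_r|\le\|f\|_1$. Hence $e_j\le C\big((2^jk_0)^{\sigma-1}\|f\|_1\big)^{(p-q)/N}$, and $\sum_je_j\le\eps^\kappa$ once $R$ is small.
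\end{proof}

\subsection{The a priori estimate}

\begin{lemma}\label{lem:apriori}
Under the assumptions of Theorem \ref{teo:ex}, and for $n_0$ large,
\begin{equation}\label{tail}
\lim_{l\to\infty}\ \sup_{n\ge n_0}\iint_{\{u_n>l\}}\big(u_n^{-\theta}|\nabla u_n|^q+u_n^{1+b}\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case i).} Take the levels of Lemma \ref{lem:lev}, with $\nu$ to be fixed, and let $n\ge1/R$. Put
\[
w=u_n-\Lambda(1+t),\qquad F=w^{-\theta}|\nabla w|^q+w^{1+b}\ \text{ on }\{w\ge1\},\qquad\vartheta=\min\Big\{\frac{p-1}2,\frac1{Np}\Big\},
\]
where $\Lambda\ge s_2$ will not depend on $n$. For $0\le\tau\le T$ define
\[
Y(\tau)=\sup_{z:\,0\le t\le\tau}\frac1{|B_z|}\int_{B_z}\Big(\frac{w(t)}{k(z)}-1\Big)^+
+\sup_z\frac1{k(z)^2|B_z|}\iint_{D_z\cap Q_\tau\cap\{w>k(z)\}}\Big(\frac{k(z)}w\Big)^{1+\vartheta}|\nabla w|^p .
\]
As $w$ is bounded, (k1) shows that only finitely many radii contribute and that $Y$ is continuous. We shall prove that $Y(0)\le C\nu$ and that, for $0<\delta\le\frac12$,
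\begin{equation}\label{boot}
Y(\tau)\le\delta\quad\Longrightarrow\quad Y(\tau)\le C\big(\nu+\delta^{1+1/N}\big).
\end{equation}
Assume $Y(\tau)\le\delta$. Below, space-time integrals involving $w$ are restricted to $Q_\tau$. We write $k=k(z)$, $B=B_z$ and $L_0=3C_1^3$.

\smallskip
\emph{Step 1: the superlevel sets.} For $s\in3I_z\cap[0,\tau]$, (k2) gives
\begin{equation}\label{dens}
\int_B\Big(\frac{w(s)}{C_1k}-1\Big)^+\le\delta|B|,\qquad\text{hence}\qquad|B\cap\{w(s)>2C_1k\}|\le\delta|B| .
\end{equation}
The function $v=\big((w^+/k)^{1-(1+\vartheta)/p}-(2C_1)^{1-(1+\vartheta)/p}\big)^+$ thus vanishes on half of $B$. Moreover $\iint_{D_z}|\nabla v|^p\le\delta k^{2-p}|B|$. Since $(1+\vartheta)(p-1)\le(p-1-\vartheta)+\frac1N$, the H\"older and Sobolev--Poincar\'e inequalities yield, at time $s$,
\[
\frac1{|B|}\int_{B\cap\{w>3C_1k\}}\Big(\frac wk\Big)^{(1+\vartheta)(p-1)}
\le C\delta^{\frac1N}\Big(\fint_Bv^{\frac{pN}{N-1}}\Big)^{\frac{N-1}N}\le C\delta^{\frac1N}\rho^p\fint_B|\nabla v|^p .
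\]
Integrating in time,
\begin{equation}\label{poinc}
\iint_{D_z\cap\{w>3C_1k\}}\Big(\frac wk\Big)^{(1+\vartheta)(p-1)}\le C\delta^{1+1/N}k^{2-p}\rho^p|B| .
\end{equation}
By (k2), $2D_z$ is covered by boundedly many cylinders $D_{z'}$ of the same radius, centred in $2D_z$. So \eqref{poinc} also holds with the integral taken over $2D_z\cap\{w>L_0k\}$.

Let $W_z=D_z\cap Q_\tau\cap\{3C_1k<w\le3C_1^4k\}$. We have $|W_z|\le Ck^{2-p}\rho^p|B|$ and $\iint_{W_z}|\nabla w|^p\le Ck^2|B|$. Also $k^{b+2-p}\rho^p=(k^\kappa\rho^{p-q})^{p/(p-q)}\le k^\kappa\rho^{p-q}$ by (k1). H\"older's inequality then gives
\begin{equation}\label{cell}
\iint_{W_z}F\le Ck^{1+\kappa}\rho^{p-q}|B| .
\end{equation}

\emph{Step 2: the source term.} Let $(s,y)\in2D_z\cap Q_\tau$ with $w(s,y)>L_0k$. Let $r\in\cR$ be the smallest radius such that $w(s,y)>3C_1^2k(s,y,r)$. It exists and is at most $\rho$, by (k1) and (k2). With $l=k(s,y,r)$ we have $w(s,y)\le3C_1^3l$ and $C_1l\ge k$.

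Consider $z'=(s',y',r)$ with $|y'-y|<r$ and $|s'-s|<(C_1l)^{-b}$. Then $(s',y')\in3D_z$ and $l/C_1\le k(z')\le C_1l$, so that $(s,y)\in W_{z'}$. These points $(s',y')$ fill a set of measure comparable to $k(z')^{-b}r^N$. By Fubini's theorem, \eqref{cell} and (k4),
\begin{equation}\label{source}
\iint_{2D_z\cap\{w>L_0k\}}F\le C\sum_{r\le\rho}\iint_{3D_z}\frac{k(z')^b}{r^N}\Big(\iint_{W_{z'}}F\Big)dy'ds'
\le C\sum_{r\le\rho}r^{p-q}\iint_{3D_z}k(z')^P\le C\nu k|B| .
\end{equation}

\emph{Step 3: the energy estimate.} Let $\Phi(s)=0$ for $s\le k/2$, and $\Phi'(s)=1-(k/2s)^\vartheta$ for $s>k/2$. Then $c(s-k)^+\le\Phi(s)\le s\Phi'(s)$, and $\Phi''(s)=ck^{-1}(k/s)^{1+\vartheta}$ for $s>k/2$. Choose $\zeta\in C^1_c(2D_z)$ with $0\le\zeta\le1$, $\zeta=1$ on $D_z$, $|\nabla\zeta|\le C/\rho$ and $|\zeta_t|\le Ck^b$.

We test the equation $w_t-\dive a+\Lambda=H_n$ with $\Phi'(w)\zeta^{2p}$. By \eqref{A1}, \eqref{A2h}, \eqref{H} and Young's inequality, for $\tau'\le\tau$,
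\begin{equation}\label{energy}
\int\big(\Phi(w)\zeta^{2p}\big)(\tau')+\iint_{Q_{\tau'}}\Big(\frac\alpha2\Phi''(w)|\nabla w|^p+\Lambda\Phi'(w)\Big)\zeta^{2p}
\le\int\big(\Phi(w)\zeta^{2p}\big)(0)+C\iint_{Q_{\tau'}}\Phi'(w)\,\Theta,
\end{equation}
where
\[
\Theta=\Big(\frac{k^{p-1}}{\rho^p}\Big(\frac wk\Big)^{(1+\vartheta)(p-1)}+w^{1+b}\Big)\zeta^p+\big(w^{-\theta}|\nabla w|^q+k^{-\gamma}f\big)\zeta^{2p}.
\]

The initial term vanishes unless $0\in2I_z$. In that case let $r$ be the least element of $\cR$ with $r\ge\max\{\rho,1/n\}$. By (k3), the term is at most
\[
\int_{2B}u_{n,0}\le C|B|\frac{\mu(B_{4r}(x))}{|B_{4r}|}\le C\nu k|B| .
\]
This also proves $Y(0)\le C\nu$.

The set $\{k/2<w\le L_0k_0\}$ is empty unless $k<2L_0k_0$, which forces $\rho\ge cR$. On this set Young's inequality gives, with $M$ independent of $\Lambda$, $n$ and $z$,
\begin{align*}
C\Phi'\Theta&\le\frac\alpha4\Phi''|\nabla w|^p\zeta^{2p}+\Phi'\big(M\zeta^p+Cf\zeta^{2p}\big)\\
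&\le\Big(\frac\alpha4\Phi''|\nabla w|^p+\Lambda\Phi'\Big)\zeta^{2p}+\frac{M^2}\Lambda+\Big(Cf-\frac\Lambda2\Big)^+ .
\end{align*}
The first term is absorbed in \eqref{energy}. We fix $\Lambda$ so that the integral over $Q_T$ of the other two is at most $\nu k_0R^N$. Since $\rho\ge cR$, this is at most $C\nu k|B|$.

There remains $S=2D_z\cap Q_\tau\cap\{w>\max(k/2,L_0k_0)\}$. Fix an integer $J$ with $2^{\eta J}\ge2L_0$, and put $z^*=(t,x,\min\{2^J\rho,R\})$. By (k1) and (k2),
\[
k(z^*)\le k\le Ck(z^*),\qquad S\subset2D_{z^*}\cap\{w>L_0k(z^*)\}.
\]
We apply \eqref{poinc}, \eqref{source} and (k3) at $z^*$, and obtain
\[
\iint_S\Theta\le C\big(\delta^{1+1/N}+\nu\big)k|B| .
\]
Taking $\tau'=\tau$ in \eqref{energy}, and $\tau'=t$ when $0\le t\le\tau$, proves \eqref{boot}.

\smallskip
\emph{Step 4: conclusion.} Fix $\delta$ and then $\nu$ so that $C(\nu+\delta^{1+1/N})\le\delta/2$. This determines $\eps_0$. By continuity, $Y(T)\le\delta$.

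Cover $Q_T$ by finitely many $D_z$ with $\rho=R$. In Step 2, the radius selected at a point satisfies $w\le3C_1^3r^{-N/\sigma}$ there, by (k1). Hence $\iint_{\{w>l\}}F$ is bounded, for large $l$, by the terms with $r\le Cl^{-\sigma/N}$ of finitely many series (k4). These series converge and do not depend on $n$. Since $u_n/2\le w\le u_n$ where $u_n\ge2\Lambda(1+T)$, \eqref{tail} follows.

\medskip
\emph{Cases ii) and iii).} Let $\mu^\#=u_0^\#$ in case ii), and $\mu^\#=\mu(\Omega)\delta_0$ in case iii). In both cases $\int_Eu_{n,0}\le\mu^\#(B_r(0))$ whenever $|E|\le|B_r|$. We apply Lemma \ref{lem:lev} to $(\mu^\#,f^\#)$ and use only the triples $z=(t,0,\rho)$. All spatial integrals involving $w$, including those in $Y$, are now taken over $\R^N$. The normalizing factors $|B_z|$ are unchanged.

In Step 1, \eqref{dens} says that $|\{v(s)\ne0\}|\le|B|$. So the Sobolev inequality in $\R^N$ gives \eqref{poinc} and \eqref{cell}, and the covering is in time only.

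In Step 2 we select $r$ by means of $k(s,0,r)$ and average in $s'$ only. This gives the bound
\[
C\sum_{r\le\rho}r^{p-q}|B_r|\int_{3I_z}k(s',0,r)^P\,ds' .
\]
By (k2), it is dominated term by term by the series in (k4).

In Step 3 we take $\zeta=\zeta(t)$. The term $a\cdot\nabla\zeta$, which was the only use of \eqref{A2h}, disappears. If $0\in2I_z$, then (k3) gives $\int_Eu_{n,0}\le\nu k|4B|$ for $|E|\le|4B|$. As $\nu<\frac12$, it follows that $|\{u_{n,0}>k/2\}|\le|4B|$, and the initial term is at most $\nu k|4B|$. Finally, by \eqref{dens} the time sections of $S$ have measure at most $|B_{z^*}|$. Hence
\[
\iint_Sf\le\int_{2I_{z^*}}\int_{B_{z^*}}f^\#\le C\nu k^{1+\gamma}|B| .
\]
The rest of Step 3 is unchanged, and in Step 4 we cover $[0,T]$ by intervals $I_z$ with $\rho=R$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:ex}}

Write $a_n=a(t,x,u_n,\nabla u_n)$ and $\mathcal H_n=H_n(t,x,u_n,\nabla u_n)$. ``Locally'' means on $(0,T)\times\Omega'$ for every $\Omega'\Subset\Omega$. We pass to subsequences freely.

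\smallskip
\emph{Uniform bounds.} For $\delta>0$ we have $\mathcal H_n\le M_\delta(1+f+u_n^{-\theta}|\nabla u_n|^q)$ on $\{u_n>\delta\}$. Test with $T_k(G_\delta(u_n))$, $k$ large. Use Young's inequality where $u_n\le k+\delta$, and \eqref{tail} elsewhere. This shows that $u_n$ is bounded in $L^\infty(0,T;L^1(\Omega))$, and $T_k(G_\delta(u_n))$ in $L^p(0,T;W_0^{1,p}(\Omega))$. If $sg(s)$ and $sh(s)$ are bounded near zero, the same test works with $\delta=0$. By \eqref{tail} again, $u_n^{1+b}$ and $\mathcal H_n\chi_{\{u_n>\delta\}}$ are equi-integrable.

Since $\mathcal H_n\ge0$, testing with $(k-u_n)^+\zeta$, where $0\le\zeta\in C^1_c(\Omega)$, gives
\begin{equation}\label{EIn}
\alpha\iint_{Q_t}|\nabla T_k(u_n)|^p\zeta\le k\int_\Omega u_n(t)\zeta+k\iint_{Q_t\cap\{u_n<k\}}|a_n||\nabla\zeta| .
\end{equation}
Replacing $\zeta$ by $\zeta^p$ and using \eqref{A2}, we get $\iint|\nabla T_k(u_n)|^p\le M(1+k)^p$ locally. Where $u_n\ge1$,
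\[
|\nabla u_n|^{p-1}\le u_n^{p-1}+u_n^{p-1-q}|\nabla u_n|^q\le u_n^{1+b}+u_n^{-\theta}|\nabla u_n|^q .
\]
So $a_n$ is locally equi-integrable. Testing with $\zeta$ shows that $\mathcal H_n$ is locally bounded in $L^1$.

\smallskip
\emph{Convergence of $u_n$ and $\nabla u_n$.} We adapt the argument of \cite{BM}. Put $v_n=1-e^{-u_n}$ and $A_n=e^{-u_n}a_n$. Locally, $\nabla v_n$ is bounded in $L^p$, $A_n$ is bounded in $L^{p'}$, and
\[
(v_n)_t-\dive A_n=e^{-u_n}(\mathcal H_n+a_n\cdot\nabla u_n)
\]
is bounded in $L^1$. By \cite[Corollary 4]{S}, $v_n\to v$ a.e. Hence $u_n\to u$ a.e.\ and in $L^1(Q_T)$, and $A_n\rightharpoonup A$ locally in $L^{p'}$.

Let $0\le\varphi\in C_c^\infty(Q_T)$. If $(\tilde v,\tilde A)$ is a convex combination of the pairs $(v_j,A_j)$, testing the difference of the equations with $T_\eps(v_n-\tilde v)\varphi$ gives
\[
\iint(A_n-\tilde A)\cdot\nabla T_\eps(v_n-\tilde v)\,\varphi\le M\eps ,
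\]
where $T_\eps$ is extended as an odd function. By Mazur's lemma the same holds for $(\tilde v,\tilde A)=(v,A)$. As $\nabla T_\eps(v_n-v)\rightharpoonup0$, we get $\limsup_n\iint A_n\cdot\nabla T_\eps(v_n-v)\varphi\le M\eps$.

Let $E\subset\operatorname{supp}\varphi$ be a set on which $u$ is bounded and $u_n\to u$ uniformly. Outside $E$ the last integrand is at least $-|A_n||\nabla v|\varphi$. Letting $\eps\to0$,
\[
\limsup_n\iint_EA_n\cdot\nabla(v_n-v)\,\varphi\le M\|\nabla v\|_{L^p(\operatorname{supp}\varphi\setminus E)} .
\]
With $\xi_n=e^{u_n}\nabla v$, the fields $e^{-u_n}a(t,x,u_n,\xi_n)$ converge strongly in $L^{p'}(E)$. So the same bound holds for $\limsup_n\iint_E\Delta_n\varphi$, where
\[
\Delta_n=e^{-2u_n}\big(a_n-a(t,x,u_n,\xi_n)\big)\cdot(\nabla u_n-\xi_n)\ge0 .
\]
By Egorov's theorem, $\Delta_n\to0$ in measure, and so a.e.\ along a subsequence. Also $\xi_n\to\nabla u$ a.e. At almost every point, \eqref{A1} and \eqref{A2} then show that $\nabla u_n$ is bounded, and \eqref{A3} shows that $\nabla u_n\to\nabla u$. By Vitali's theorem, $a_n\to a(t,x,u,\nabla u)$ locally in $L^1$.

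\smallskip
\emph{The singular term.} If $|\{u=\delta\}|=0$, Vitali's theorem gives $\mathcal H_n\chi_{\{u_n>\delta\}}\to H\chi_{\{u>\delta\}}$ in $L^1(Q_T)$. Following \cite{MO}, we test with $\min\{1,(2-u_n/\delta)^+\}\zeta$. Together with Fatou's lemma, this yields
\[
\iint_{\{u<\delta\}}H\zeta\le\limsup_n\iint_{\{u_n\le\delta\}}\mathcal H_n\zeta\le2\delta\int_\Omega\zeta+\iint_{\{u\le2\delta\}}|a(t,x,u,\nabla u)||\nabla\zeta| .
\]
The right side tends to zero with $\delta$. Indeed $\nabla u=0$ a.e.\ on $\{u=0\}$, and $a(t,x,s,0)=0$ by \eqref{A1} and continuity. Thus $\mathcal H_n\to H(t,x,u,\nabla u)$ locally in $L^1$. Since $u_{n,0}\rightharpoonup\mu$, the function $u$ solves \eqref{P}. Its regularity follows from the uniform bounds, and \eqref{EI} follows from \eqref{EIn}.\qed

\section{A nonexistence result}\label{sec:non}

We prove Theorem \ref{teo:nec}. The idea is that a cube which is much denser than its surroundings carries a definite amount of gradient. This gradient produces mass, and the masses produced at different scales add up.

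Put
\[
\bar u=1+u,\qquad d=\frac q{q-\theta},\qquad \mathcal G=\bar u^{-\theta/q}|\nabla u|=d\,|\nabla\bar u^{1/d}| ,
\]
so that $H\ge\underline c\,\mathcal G^q$. For $\zeta\in C^1_c(\Omega)$ and a.e.\ $t$, Definition \ref{def} gives
\begin{equation}\label{mass}
\int_\Omega u(t)\zeta=\int_\Omega\zeta\,d\mu+\iint_{Q_t}(H\zeta-a\cdot\nabla\zeta).
\end{equation}
In particular $u\in L^\infty(0,T;L^1_{\rm loc}(\Omega))$. For a cube $Q$ of side $\ell=\ell(Q)$ with $3Q\Subset\Omega$, and for $\tau>0$, set
\[
U(Q,\tau)=\frac1{|Q|}\Big(\mu(3Q)+\esssup_{0<t<\min(\tau,T)}\int_{3Q}\bar u(t)+\int_0^{\min(\tau,T)}\!\!\int_{3Q}H\Big).
\]
Let $C_0=8\cdot5^N$. If $2\tau\le T$ and $5Q\Subset\Omega$, then \eqref{mass}, with a cut-off between $3Q$ and $5Q$, gives
\begin{equation}\label{Ubound}
U(Q,\tau)\le\frac{C_0}4\essinf_{\tau<t<2\tau}\fint_{5Q}\bar u(t)+\frac C\ell\int_0^{2\tau}\!\!\fint_{5Q}|a| .
\end{equation}

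\begin{lemma}\label{lem:grad}
There is a structural $q_0\in(0,q)$ with the following property. Let $L\ge4$, and let $Q\subset\hat Q$ be cubes of sides $\ell$ and $L\ell$, with $3\hat Q\Subset\Omega$. Let $k>0$, $2\tau\le T$ and $\tau\le k^{2-p}\ell^p$, with equality in the latter in case (b). If $U(Q,\tau)\ge k$ and $U(\hat Q,2\tau)\le k/C_0$, then
\begin{equation}\label{grad}
\fint_0^{2\tau}\!\!\fint_{3\hat Q}\mathcal G^{q_0}\ge c_L\Big(\frac{k^{1/d}}\ell\Big)^{q_0},
\end{equation}
where $c_L>0$ depends only on $L$ and the structure.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $L$. Divide $\bar u$ by $k$, lengths by $\ell$, time by $\tau$ and $a$ by $(k/\ell)^{p-1}$, keeping the same names. For $t<2$, the averages of $\bar u(t)$ over $2\hat Q$ and $3\hat Q$ are at most $1/C_0$. By \eqref{Ubound},
\[
1\le\frac{C_0}4\essinf_{1<t<2}\fint_{5Q}\bar u(t)+C\int_0^2\!\!\int_{5Q}|a| .
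\]
Let $y(t)=\|\mathcal G(t)\|_{L^{q_0}(3\hat Q)}$ and $\Gamma=\int_0^2y^{q_0}$. It suffices to show that, as $\Gamma\to0$, the last integral is $o(1)$ and the infimum is at most $1/C_0+o(1)$, uniformly in $u$.

\emph{Case (a).} The assumptions allow us to choose $q_0\in(1,q)$ with $q_0\ge d(p-1)$ and $\frac1{q_0}-\frac1N<\frac1d$. The Sobolev--Poincar\'e inequality for $v=\bar u^{1/d}$ on $3\hat Q$ gives
\[
\fint_{5Q}\bar u(t)\le\big(C_0^{-1/d}+Cy(t)\big)^d,\qquad\|v(t)\|_{L^{q_0}(3\hat Q)}\le C(1+y(t)).
\]
Since $|a|\le\beta\mathcal G^{p-1}v^{(d-1)(p-1)}$, H\"older's inequality gives $\int_{5Q}|a|\le C(y^{p-1}+y^{d(p-1)})$. Both claims follow.

\emph{Case (b).} Here $p<2$, so $(p-1)(1+\theta)<q$. Choose $q_0<q$ with $\frac{p-1}{q_0}+\frac{\theta(p-1)}q\le1$. H\"older's inequality gives $\int_{3\hat Q}|a|\le Cy^{p-1}$, which proves the first claim.

Let $\Gamma\le1$ and $j\ge1$. Inequality \eqref{EI} holds for $\bar u$ and is invariant under our scaling. It gives $\iint|\nabla T_j(\bar u)|^p\le Cj$, where integrals are now over $(0,2)\times2\hat Q$. As in \cite{BG}, the Gagliardo--Nirenberg inequality and the bound in $L^\infty(0,2;L^1)$ yield $\iint T_j(\bar u)^{p+p/N}\le Cj$. Hence $|\{\bar u>j\}|\le Cj^{1-p-p/N}$ and, since $p>\frac{2N}{N+1}$,
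\[
\iint(\bar u-j)^+\le Cj^{2-p-p/N}\longrightarrow0\qquad\text{as }j\to\infty .
\]
For fixed $j$ we have $\iint|\nabla T_j(\bar u)|^{q_0}\le j^\theta\Gamma$. Interpolation between the exponents $q_0<1$ and $p$ gives $\iint|\nabla T_j(\bar u)|=o(1)$. By Poincar\'e's inequality on $2\hat Q\supset5Q$,
\[
\int_1^2\!\!\fint_{5Q}\bar u\le\frac1{C_0}+C\iint|\nabla T_j(\bar u)|+Cj^{2-p-p/N}.
\]
Choosing first $j$ large and then $\Gamma$ small proves the second claim.
\end{proof}

Put $e(k,\ell)=k^\kappa\ell^{p-q}$. For a constant $A\ge2$, define
\[
\tau(k,\ell)=\begin{cases}k^{2-p}\ell^p\min\{1,A/e(k,\ell)\}=\min\{k^{2-p}\ell^p,\ Ak^{1+\theta-q}\ell^q\}&\text{in case (a)},\\ k^{2-p}\ell^p&\text{in case (b)}.\end{cases}
\]
Fix an integer $L\ge4$, independent of $A$, such that
\begin{equation}\label{L}
\tau(k/C_0,L\ell)\ge2\tau(k,\ell)\ \text{ for all }k,\ell,\qquad L^{p-q}\ge2(2C_0)^{1+\kappa}.
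\end{equation}
From now on cubes are half-open and $L$-adic, and $\hat Q$ is the parent of $Q$. We call a level $k$ \emph{heavy} for $Q$ if $U(Q,\tau(k,\ell(Q)))\ge k$.

\begin{lemma}\label{lem:morrey}
There is a structural choice of $A$ with the following property. For each compact $Z'\subset\Omega$ there is $\ell_0>0$ such that, if $Q$ meets $Z'$, $\ell=\ell(Q)\le\ell_0$ and $k\ge1$ is heavy for $Q$, then $2\tau(k,\ell)\le T$ and $e(k,\ell)\le A/2$.
\end{lemma}

\begin{proof}
For small cubes meeting $Z'$, heavy levels satisfy $k\le M\ell^{-N}$, with $M$ depending on $u$ and $Z'$. In case (a) we have $q>N(1+\theta-q)$, and in case (b) we have $p>N(2-p)$. So $\tau(k,\ell)\to0$ as $\ell\to0$, uniformly for $1\le k\le M\ell^{-N}$. Fix a side $\ell_1\le1$ such that $3\hat Q\Subset\Omega$ and $2\tau\le T$ for all these cubes and levels with $\ell\le\ell_1$.

Suppose that $k\ge1$ is heavy for such a cube $Q$, while $k/C_0$ is not heavy for $\hat Q$. By \eqref{L}, Lemma \ref{lem:grad} applies, and
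\[
k|\hat Q|\ge\underline c\int_0^{2\tau}\!\!\int_{3\hat Q}\mathcal G^q\ge c\,\tau k^{q-\theta}\ell^{-q}|\hat Q|\ge c\,k\min\{e(k,\ell),A\}\,|\hat Q| ,
\]
with $c$ independent of $A$. For $A=\max\{2,2/c\}$ this gives $e(k,\ell)\le A/2$.

Consequently, if $k$ is heavy for $Q$ and $e(k,\ell)>A/2$, then $k\ge1$ and $k/C_0$ is heavy for $\hat Q$. Moreover $e(k/C_0,L\ell)\ge2e(k,\ell)$. If $\ell=L^{-i}\ell_1$, iteration gives $2^i\le e(M\ell_1^{-N},\ell_1)$. This is false for large $i$.
\end{proof}

Let $Z'\subset\Omega$ be a compact neighbourhood of $Z$. We may assume that $\ell_0$ is a negative power of $L$, and that every cube $Q^0$ of side $\ell_0$ which meets $Z$ lies in $Z'$. Fix such a $Q^0$, and write
\[
E(Q,k)=k^{1+\kappa}\ell(Q)^{p-q}|Q|=e(k,\ell(Q))\,k|Q| .
\]

\begin{lemma}\label{lem:carl}
There are numbers $\tilde k_Q\ge\max\{1,\mu(Q)/|Q|\}$, for $Q\subset Q^0$, such that
\[
\sum_{Q'\subset Q}E(Q',\tilde k_{Q'})\le C\,\tilde k_Q|Q|\qquad\text{for all }Q\subset Q^0 .
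\]
\end{lemma}

\begin{proof}
Let $k_Q$ be the supremum of the levels which are heavy for $Q$ or for one of its ancestors contained in $Q^0$. Then
\[
k_Q\ge\max\{1,\mu(Q)/|Q|\},\qquad k_Q\ge k_{\hat Q}\ \text{ if }Q\ne Q^0,\qquad e(k_Q,\ell(Q))\le A/2 .
\]
Call $Q\subsetneq Q^0$ \emph{selected} if $k_Q>2C_0k_{\hat Q}$. Put $E_Q=E(Q,k_Q)$, and let $S(Q)$ be the sum of $E_{Q'}$ over the selected cubes $Q'\subsetneq Q$. By \eqref{L}, the values $E_{Q'}$ of the non-selected children of a cube $Q$ add up to at most $E_Q/2$. Hence
\begin{equation}\label{sel}
\sum_{Q'\subset Q}E_{Q'}\le2E_Q+2S(Q).
\end{equation}

A selected cube $Q'$ has a heavy level $k'\in(k_{Q'}/2,k_{Q'}]$, and $k'/C_0$ is not heavy for its parent. So \eqref{grad} holds for $Q'$, with the level $k'$ and the time $\tau_{Q'}=k'^{\,2-p}\ell(Q')^p$. We claim that, for every $\tau>0$,
\begin{equation}\label{maxi}
\sum_{Q'\subsetneq Q\text{ selected},\ 2\tau_{Q'}\le\tau}E_{Q'}\le C|Q|\,U(Q,\tau).
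\end{equation}
Indeed, put $y_{Q'}=k_{Q'}^{1/d}/\ell(Q')$. Then $E_{Q'}\le Cy_{Q'}^q\tau_{Q'}|Q'|$. On $(0,\tau_{Q'})\times Q'$, \eqref{grad} gives
\[
y_{Q'}^{q_0}\le C\,\mathcal M\big(\mathcal G^{q_0}\chi_{(0,\min(\tau,T))\times3Q}\big),
\]
where $\mathcal M$ is the strong maximal operator in $\R^{1+N}$. The numbers $y_{Q'}$ grow at least by the factor $L$ from a cube to its children. Thus, at each point, the sum of the relevant $y_{Q'}^q$ is comparable to their supremum. As $\mathcal M$ is bounded on $L^{q/q_0}$ and $\underline c\,\mathcal G^q\le H$, \eqref{maxi} follows.

Write $\ell=\ell(Q)$, and define $\bar k_Q>k_Q$ by $e(\bar k_Q,\ell)=A$. Let $k_Q<k\le\bar k_Q$. This level is not heavy for $Q$, and $\tau(k,\ell)=k^{2-p}\ell^p$. The cubes $Q'\subset Q$ with $k_{Q'}\le2k$ contribute at most $CE(Q,k)\le Ck|Q|$ to $S(Q)$. So \eqref{maxi} gives
\begin{equation}\label{long}
S(Q)\le C_2k|Q|+\sum_{Q'\in\mathcal L}E_{Q'},
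\end{equation}
where $\mathcal L$ consists of the selected $Q'\subsetneq Q$ with $k_{Q'}>2k$ and $2\tau_{Q'}>k^{2-p}\ell^p$.

If $p\ge2$, then $\mathcal L$ is empty. Hence $S(Q)\le C_2k_Q|Q|$, and by \eqref{sel} we can take $\tilde k_Q=k_Q$.

Let $p<2$. We have $k^{2-p}\ell^p=e(k,\ell)^{(2-p)/\kappa}\ell^{\,b(p-q)/\kappa}$. Since $e(k_{Q'},\ell(Q'))\le A$, it follows that
\begin{equation}\label{gain}
e(k,\ell)\le C\big(\ell(Q')/\ell\big)^\delta\quad\text{for }Q'\in\mathcal L,\qquad\delta=\frac{b(p-q)}{2-p}>0 .
\end{equation}
Take first $k=\bar k_Q$. By \eqref{gain}, $\mathcal L$ contains boundedly many cubes, each with $E_{Q'}\le C\bar k_Q|Q|$. So $S(Q)\le C_3\bar k_Q|Q|$, and we may assume $C_3\ge2C_2$.

Set $s_Q=S(Q)/(C_3|Q|)\le\bar k_Q$ and $\tilde k_Q=\max\{k_Q,s_Q\}$. If $s_Q>k_Q$, we take $k=s_Q$ in \eqref{long} and get $S(Q)\le2\sum_{\mathcal L}E_{Q'}$. Then \eqref{gain} gives
\[
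E(Q,s_Q)\le C\sum_{Q'\subsetneq Q\text{ selected}}\big(\ell(Q')/\ell(Q)\big)^\delta E_{Q'} .
\]
We sum this over the subcubes of a given cube, exchange the sums and use \eqref{sel}. The result is $\sum_{Q'\subset Q}E(Q',\tilde k_{Q'})\le C(E_Q+S(Q))\le C\tilde k_Q|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nec}]
Let $K\subset Z$ be compact and $\omega=\mu|_K$. We use the Bellman function argument for Carleson embeddings \cite{NT}. For $Q\subset Q^0$ put
\[
V(Q)=\mu(Q)+\sum_{Q'\subset Q}E(Q',\tilde k_{Q'})\le C\tilde k_Q|Q| .
\]
The children $Q_i$ of $Q$ satisfy $\sum_iV(Q_i)=V(Q)-E(Q,\tilde k_Q)$. By H\"older's inequality and convexity,
\[
\sum_i\frac{\omega(Q_i)^{1+\kappa}}{V(Q_i)^\kappa}\ge\frac{\omega(Q)^{1+\kappa}}{(V(Q)-E(Q,\tilde k_Q))^\kappa}
\ge\frac{\omega(Q)^{1+\kappa}}{V(Q)^\kappa}+\kappa\Big(\frac{\omega(Q)}{V(Q)}\Big)^{1+\kappa}E(Q,\tilde k_Q).
\]
The last term is at least $cE(Q,\omega(Q)/|Q|)$. Since $\omega^{1+\kappa}V^{-\kappa}\le\omega$, telescoping gives
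\[
\sum_{Q\subset Q^0}E\big(Q,\omega(Q)/|Q|\big)\le C\omega(Q^0).
\]
A ball of radius at most $\ell$ meets at most $3^N$ cubes of side $\ell$. Summing over $Q^0$, we therefore obtain $\cE_{\ell_0}(\omega)\le C\mu(K)$, and so
\[
\cE_1(\mu|_K)\le C\mu(K)+M\mu(K)^{1+\kappa},
\]
with $M$ depending on $\ell_0$. For $\sigma\ge1$ an atom has infinite energy, so $\mu$ has no atoms in $Z$. Hence $M\mu(K)^\kappa\le1$ whenever $\diam K$ is small enough. For such $K$, Theorem A(i) gives $\mu(K)\le C\Capa(K)$.
\end{proof}

\section{Comments on the data and the thresholds}\label{sec:com}

\subsection{The initial datum}

Let $\psi(s)=s^{1-1/\sigma}$ if $\sigma>1$, and $\psi(s)=|\log s|^{-1/\kappa}$ if $\sigma=1$. In the latter case $1/\kappa=\frac{N+1}{1-\theta}$. Theorem A(i) with $\omega=\chi_K\,dx$ gives $\Capa(K)\ge c\,\psi(|K|)$ for small sets $K$. For balls the two sides are comparable \cite[Section 5.1]{AH}. Thus, if $u_0^*$ is the decreasing rearrangement of $u_0$,
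\[
[u_0]+[u_0^\#]\le C\limsup_{s\to0}\frac1{\psi(s)}\int_0^su_0^* .
\]
If $\sigma>1$, the right side vanishes on $L^\sigma$, and is controlled by the distance from $u_0$ to $L^\infty$ in $L^{\sigma,\infty}$. If $\sigma=1$, it vanishes on $L(\log L)^{1/\kappa}$. This justifies the table.

In the setting of Corollary \ref{cor}, the critical point singularities are therefore
\[
|x|^{-N/\sigma}\quad\text{if }\sigma>1,\qquad\qquad|x|^{-N}\big|\log|x|\big|^{-1-\frac{N+1}{1-\theta}}\quad\text{if }\sigma=1 .
\]
Cut off near an interior point, their small multiples are admissible and their large multiples are not. In particular, $L^\sigma$ cannot be replaced by any $L^s$ with $s<\sigma$. For $\sigma=1$ existence fails in $L^1$, and the exponent $\frac{N+1}{1-\theta}$ of the Zygmund class cannot be lowered.

Singular measures are also covered. Suppose that $\mu(B_r(x))\le Mr^s$ for all $x$ and $r$, with $s>N-N/\sigma$. Then $\cE_1(\mu|_K)=o(\mu(K))$ as $\diam K\to0$, and so $[\mu]=0$. For instance, when $\sigma<N$, every multiple of the surface measure of a smooth compact hypersurface is admissible. On the other hand, an Ahlfors regular measure of dimension $N-N/\sigma$ has infinite energy, so none of its positive multiples is admissible. Hence the capacitary condition cannot be tested on balls alone.

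\subsection{The forcing term}

Let $\sigma\ge1$. The condition imposed in \cite{MO} on $f\in L^r(0,T;L^m(\Omega))$ is
\begin{equation}\label{F}
\frac{N(p-2)+p\sigma}r+\frac{N\sigma}m\le N(p-1+\gamma)+p\sigma,\qquad\text{that is,}\qquad\frac br+\frac\sigma m\le b+1+\gamma .
\end{equation}
For $\gamma\ge\sigma-1$ it allows $r=m=1$. If $m=\infty$ the inequality is strict, and we may lower $m$. By H\"older's inequality,
\[
l^{-1-\gamma}\int_{I_l(t)}f_{l^{-\sigma/N}}(s,x)\,ds\le C\,l^{\frac br+\frac\sigma m-b-1-\gamma}\,\|f\|_{L^r(I_l(t);L^m)} .
\]
So \eqref{F} gives $[f]_m=[f^\#]_m=0$, provided that $r<\infty$ or that the inequality is strict. For $\sigma=1$, \eqref{F} holds for all $r,m\ge1$.

Together with Remark \ref{rem:low}, cases ii) and iii) of Theorem \ref{teo:ex} thus contain the existence statements of \cite{MO}, for mild and for strong singularities, apart from two limiting cases. These are $m=1$ with $\gamma=0$, and $r=\infty$ with equality in \eqref{F}. They are not explicitly excluded in \cite{MO}, but they lie outside the range of the Gagliardo--Nirenberg inequality used in its proofs.

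\subsection{The threshold $p=\frac{2N}{N+1}$}

If $p<\frac{2N}{N+1}$, then \eqref{Q} contains exponents $q<\frac{N(1+\theta)}{N+1}$. For each of them the conclusion of Theorem \ref{teo:nec} is false. To see this, put
\[
\lambda=\frac q{1+\theta-q},\qquad\lambda'=\lambda(p-1)+p .
\]
Then $N/\sigma<\frac p{2-p}<\lambda<N$, so that $\sigma>1$ and $\lambda'<\lambda$. On $\Omega=B_1(0)$, the function $u=(1+t)(|x|^{-\lambda}-1)$ satisfies, in the sense of distributions,
\[
u_t-\Delta_pu=|x|^{-\lambda}-1+\big(\lambda(1+t)\big)^{p-1}(N-\lambda')|x|^{-\lambda'} .
\]
The right side is comparable to $|x|^{-\lambda}$ on $Q_T$, and so is $(1+u)^{-\theta}|\nabla u|^q$. Hence $u$ solves \eqref{P} with $H=c(t,x)(1+s)^{-\theta}|\xi|^q$, where $c(t,x)$ lies between two positive constants. It satisfies \eqref{EI}, because it is smooth on each set $\{u\le k\}$. But $\lambda>N/\sigma$ gives $[u(0)|_Z]=\infty$ for every compact neighbourhood $Z$ of the origin.

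\subsection{Conclusion}

The capacitary condition on $\mu$ is sufficient in the whole range \eqref{Q}. It is necessary, in the interior of $\Omega$ and up to the value of the constant, for every $q$ in \eqref{Q} when $p>\frac{2N}{N+1}$. The latter statement fails for every $p<\frac{2N}{N+1}$. We have not decided necessity when
\[
p\le\frac{2N}{N+1}\qquad\text{and}\qquad\frac{N(1+\theta)}{N+1}\le q\le\max\Big\{1,\frac{N(1+\theta)}{N+1}\Big\},
\]
and our condition on $f$ is only shown to be sufficient.

\end{document}
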